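\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of the Two-Spectra Theorem\\ for the MIT Bag Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider radial Dirac operators with the MIT bag boundary condition and a
two-component $L^2$ potential. Gobin, Gr\'ebert, Helffer and Nicoleau recently
proved that the eigenvalues for the effective angular momenta $\kappa=0$ and
$\kappa=1$ are real-analytic coordinates near the zero potential. We give a
short and elementary proof of their theorem. The linearized problem reduces
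exactly to a unitary operator plus an operator of norm at most $\sqrt{2/3}$,
and is solved by a Neumann series.
\end{abstract}

\section{Introduction}

In the MIT bag model of Chodos et al.~\cite{Chodos}, a quark is a Dirac
particle kept inside a ball by a boundary condition. Separation of variables
leads to systems on an interval, indexed by an effective angular momentum
$\kappa$. When a potential is added to these systems, one may ask whether it
can be recovered from the energy levels for two values of $\kappa$.

\medskip\noindent
For radial Schr\"odinger operators, this question was studied by Rundell and
Sacks~\cite{RuSa} and by Gobin, Gr\'ebert, Helffer and
Nicoleau~\cite{GGHN-Schr}. The latter authors then treated radial Dirac (AKNS)
operators, first with the condition $Z_2(1)=0$ in~\cite{GGHN-AKNS}, and then
with the MIT bag condition in~\cite{GGHN}. Our purpose is to simplify the proof
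of the main theorem of~\cite{GGHN}.

\medskip\noindent
Let $\cH=L^2((0,1);\R)$, $X=\cH\times\cH$ and
$Y=\ell^2(\Z;\R)\times\ell^2(\Z;\R)$. For $(p,q)\in X$ and $\kappa\in\{0,1\}$,
consider the operator
\[
H_\kappa(p,q)Z=
\begin{pmatrix}0&-1\\1&0\end{pmatrix}Z'
+\begin{pmatrix}-q&p-\kappa/x\\ p-\kappa/x&q\end{pmatrix}Z\,,
\qquad Z=(Z_1,Z_2)^{\mathsf T}\,.
\]
Its domain consists of the $Z\in L^2(0,1)^2$ with
$H_\kappa(p,q)Z\in L^2(0,1)^2$ that satisfy
\[
Z_1(1)+Z_2(1)=0\,,\qquad\text{and also } Z_2(0)=0\text{ if }\kappa=0\,.
\]
This operator is self-adjoint, with discrete and simple spectrum. By
Serier~\cite[Theorem~3.1]{Serier}, its eigenvalues form an increasing sequence
\begin{equation}\label{eq:asympt}
\lambda_{\kappa,n}(p,q)
=\Bigl(n+\operatorname{sgn}(n)\frac\kappa2\Bigr)\pi+\frac\pi4
+\widetilde\lambda_{\kappa,n}(p,q)\,,\qquad n\in\Z\,,
\end{equation}
whose remainders $\widetilde\lambda_{\kappa,n}(p,q)$ are square-summable. This
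property fixes the labelling. The spectral map is
\[
\mathcal S_{0,1}:X\longrightarrow Y\,,\qquad
\mathcal S_{0,1}(p,q)=
\Bigl(\bigl(\widetilde\lambda_{0,n}(p,q)\bigr)_{n\in\Z},
\bigl(\widetilde\lambda_{1,n}(p,q)\bigr)_{n\in\Z}\Bigr)\,.
\]
We prove the following statement, which is~\cite[Theorem~1.1]{GGHN}.

\begin{thm}\label{thm:main}
The map $\mathcal S_{0,1}$ is a real-analytic diffeomorphism from an open
neighborhood $U$ of $(0,0)$ in $X$ onto an open neighborhood of
$\mathcal S_{0,1}(0,0)$ in $Y$. In particular, two potentials in $U$ with the
same spectra for $\kappa=0$ and $\kappa=1$ are equal.
\end{thm}

\noindent
The whole difficulty is to invert the differential of $\mathcal S_{0,1}$ at
zero. The only earlier proof we know is that of~\cite{GGHN}. There, injectivity
is obtained from a Kneser--Sommerfeld formula, proved by contour integration,
followed by a positivity argument and a Frobenius analysis for a singular
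differential system. Surjectivity comes from a separate computation of the
Fredholm index, based on an asymptotic model of the differential.

\medskip\noindent
We need none of these steps. An exact trigonometric identity
(Proposition~\ref{prop:factor}) expresses the relevant eigenvalue gradients as
the images of an orthogonal basis under a single explicit operator. Hardy's
inequality shows that this operator is invertible, which gives injectivity and
surjectivity together. Besides textbook analysis, we use only the facts about
the direct problem stated above and in Proposition~\ref{prop:serier}. They are
also the starting point of~\cite{GGHN}.

\medskip\noindent
Several ingredients come from earlier work. The study of spectral maps through
their gradients follows P\"oschel and Trubowitz~\cite{PT}. The reduction to one
unknown function by the reflection $x\mapsto1-x$ is taken
from~\cite[Section~6]{GGHN}, whose scalar model operator is the adjoint of
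$I-M-G$ in the notation below. Formula~\eqref{eq:eta} is a case of Serier's
transformation formulas~\cite{Serier}, which go back to Guillot and
Ralston~\cite{GR}. The isometry in Lemma~\ref{lem:hardy} is due to Brown,
Halmos and Shields~\cite{BHS}; see also~\cite{KMP}. Perturbing a basis by a
Neumann series is the classical argument of Paley and Wiener~\cite{PW}. Our
contribution is the exact factorization and the estimate that makes this
argument applicable.

\medskip\noindent
Section~2 lists the unperturbed eigenfunctions, and Section~3 reduces the
linearized problem to one unknown function. The factorization is established in
Section~4. Section~5 concludes the proof.

\section{Eigenvalue analysis at the zero potential}

For $p=q=0$, the eigenvalue equation reads
\[
Z_1'=\frac\kappa xZ_1+\lambda Z_2\,,\qquad
Z_2'=-\lambda Z_1-\frac\kappa xZ_2\,.
\]

\subsection{The case $\kappa=0$}

The boundary conditions give the eigenvalues $\lambda=n\pi+\pi/4$, $n\in\Z$,
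with normalized eigenfunctions $(\cos\lambda x,-\sin\lambda x)^{\mathsf T}$.

\subsection{The case $\kappa=1$}

For $\lambda=0$, the solutions are $(c_1x,c_2/x)^{\mathsf T}$, and none of them
is an eigenfunction. For $\lambda\ne0$, put $t=\lambda x$. A basis of solutions
is
\begin{equation}\label{eq:Z}
\begin{pmatrix}\sin t\\ \cos t-t^{-1}\sin t\end{pmatrix}\,,\qquad
\begin{pmatrix}\cos t\\ -\sin t-t^{-1}\cos t\end{pmatrix}\,,
\end{equation}
and only the multiples of the first are square-integrable. The eigenvalues
$\lambda_n:=\lambda_{1,n}(0,0)$ are therefore the nonzero real roots of
\begin{equation}\label{eq:char}
\sin\lambda+\cos\lambda=\frac{\sin\lambda}{\lambda}\,.
\end{equation}
Let $Z^{(n)}$ be the first solution in~\eqref{eq:Z} for $\lambda=\lambda_n$.
By the spectral theorem, $(Z^{(n)})_{n\in\Z}$ is an orthogonal basis of $X$.
Integrating $|Z^{(n)}|^2=1-\frac{d}{dt}(t^{-1}\sin^2t)$ gives
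\[
\|Z^{(n)}\|^2=1-\frac{\sin^2\lambda_n}{\lambda_n^2}\,.
\]
By~\eqref{eq:char}, $\sin\lambda_n\neq0$ and
$1/\sin^2\lambda_n=1+(1-1/\lambda_n)^2$. The numbers
$\gamma_n:=2\sin\lambda_n/\|Z^{(n)}\|$ are thus nonzero, and
$|\gamma_n|\to\sqrt2$ as $|n|\to\infty$. Hence
\begin{equation}\label{eq:gamma}
0<\inf_n|\gamma_n|\le\sup_n|\gamma_n|<\infty\,.
\end{equation}

\section{The spectral map and its linearization}

\subsection{The differential}

We recall the following result on the direct problem.

\begin{prop}[{Serier~\cite[Proposition~3.1 and Theorem~3.3]{Serier}}]
\label{prop:serier}
For $\kappa\in\{0,1\}$, the map
$(p,q)\mapsto(\widetilde\lambda_{\kappa,n}(p,q))_{n\in\Z}$ is real-analytic
from $X$ to $\ell^2(\Z;\R)$. Its differential $L_\kappa$ at $(0,0)$ is given by
\[
(L_\kappa v)_n=\frac1{\|Z\|^2}\int_0^1
\bigl[2Z_1Z_2\,v_1+(Z_2^2-Z_1^2)\,v_2\bigr]\,dx\,,
\qquad v=(v_1,v_2)\in X\,,
\]
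where $Z$ is a real eigenfunction of $H_\kappa(0,0)$ for the eigenvalue
$\lambda_{\kappa,n}(0,0)$.
\end{prop}

\subsection{Reduction to one unknown function}

Write $(Rf)(x)=f(1-x)$.

\begin{lemma}\label{lem:L0}
The operator $L_0$ maps $X$ onto $\ell^2(\Z;\R)$, and
$\ker L_0=\{(f,-Rf):f\in\cH\}$.
\end{lemma}

\begin{proof}
For $\lambda=n\pi+\pi/4$ we have $\cos2\lambda(1-x)=\sin2\lambda x$, so that
\[
(L_0v)_n=-\int_0^1(v_1\sin2\lambda x+v_2\cos2\lambda x)\,dx
=-\int_0^1(v_1+Rv_2)\sin\bigl((2n+\tfrac12)\pi x\bigr)\,dx\,.
\]
As $n$ runs through $\Z$, $|2n+\frac12|$ takes each of the values
$\frac12,\frac32,\frac52,\dots$ once. The lemma follows, since the functions
$\sqrt2\sin((j+\frac12)\pi x)$, $j\ge0$, are an orthonormal basis of $\cH$.
\end{proof}

\noindent
It remains to study $L_1$ on $\ker L_0$. With $(Z_1,Z_2)^{\mathsf T}=Z^{(n)}$,
Proposition~\ref{prop:serier} gives
\begin{equation}\label{eq:L1}
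\bigl(L_1(f,-Rf)\bigr)_n=\frac{\langle f,\eta_n\rangle}{\|Z^{(n)}\|^2}\,,
\qquad \eta_n:=2Z_1Z_2-R(Z_2^2-Z_1^2)\,.
\end{equation}

\section{An exact factorization of the gradients}

\subsection{Hardy operators}

Let $\cH_0=\{f\in\cH:\int_0^1f=0\}$, and define
\[
(Mf)(x)=\frac1x\int_0^xf(y)\,dy\,,\qquad
(Gf)(x)=\frac1{(1-x)^2}\int_x^1(1-y)f(y)\,dy\,.
\]

\begin{lemma}\label{lem:hardy}
On $\cH$ we have $\|M\|\le2$ and $\|G\|\le2/3$. Moreover, $I-M$ is unitary from
$\cH_0$ onto $\cH$.
\end{lemma}

\begin{proof}
We have $(Mf)(x)=\int_0^1f(rx)\,dr$ and $(RGRf)(x)=\int_0^1rf(rx)\,dr$. Since
$\|f(r\,\cdot)\|\le r^{-1/2}\|f\|$, Minkowski's inequality gives both bounds.

For $f\in C([0,1])$, the function $F=Mf$ satisfies $(xF^2)'=2fF-F^2$. Hence
\[
\|f-Mf\|^2=\|f\|^2-\Bigl(\int_0^1f\Bigr)^2\,,
\]
and this extends to $f\in\cH$ by density. Thus $I-M$ is isometric on $\cH_0$,
and $(I-M)\cH_0$ is closed. This subspace contains
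$(I-M)(x^k-\frac1{k+1})=\frac k{k+1}x^k$ for every $k\ge1$, so it is all of
$\cH$.
\end{proof}

\noindent
We next introduce
\begin{equation}\label{eq:NT}
(Nf)(x)=\int_{1-x}^xf(y)\,dy\,,\qquad
Tf=(I-M)f-G\bigl[xf+(1-x)Nf\bigr]\,.
\end{equation}

\begin{lemma}\label{lem:iso}
The operator $I+N$ is a bounded isomorphism of $\cH_0$, with inverse $I-N$. The
operator $T$ is a bounded isomorphism from $\cH_0$ onto $\cH$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|(Nf)(x)|\le\|f\|$. The function $Nf$ is odd about
$x=1/2$, and $N$ vanishes on such odd functions. Hence $N\cH\subset\cH_0$ and
$N^2=0$, which proves the first assertion. By convexity of the square,
\[
\|xf+(1-x)Nf\|^2\le\int_0^1\bigl[xf^2+(1-x)(Nf)^2\bigr]\,dx
\le\frac32\,\|f\|^2\,.
\]
By Lemma~\ref{lem:hardy}, $T$ therefore differs from the unitary operator
$I-M:\cH_0\to\cH$ by an operator of norm at most
\[
\frac23\sqrt{\frac32}=\sqrt{\frac23}<1\,.
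\]
It is thus invertible, by a Neumann series.
\end{proof}

\subsection{An orthonormal basis of $\cH_0$}

Put $\xi=2x-1$ and
\[
\psi_n(x)=\cos\lambda_n\xi-\sin\lambda_n\xi-\frac{\sin\lambda_n}{\lambda_n}\,,
\qquad n\in\Z\,.
\]

\begin{lemma}\label{lem:basis}
The functions $e_n=\psi_n/\|Z^{(n)}\|$ form an orthonormal basis of $\cH_0$.
\end{lemma}

\begin{proof}
The relations $\psi(\frac{1\pm r}2)=b(r)\mp a(r)$, $0<r<1$, define a linear
bijection between the functions $\psi\in\cH$ and the pairs $(a,b)\in X$. It
satisfies $\|\psi\|^2=\|a\|^2+\|b\|^2$ and $\int_0^1\psi=\int_0^1b$. By
Lemma~\ref{lem:hardy}, the map $\psi\mapsto(a,(I-M)b)$ is then unitary from
$\cH_0$ onto $X$.

For $\psi=\psi_n$, we have $a(r)=\sin\lambda_nr$ and
$b(r)=\cos\lambda_nr-(\sin\lambda_n)/\lambda_n$. Here $b\in\cH_0$ and
$(I-M)b=\cos\lambda_nr-(\sin\lambda_nr)/(\lambda_nr)$. So $\psi_n$ belongs to
$\cH_0$ and is mapped to $Z^{(n)}$. Since the $Z^{(n)}$ are an orthogonal basis
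of $X$, the lemma follows.
\end{proof}

\subsection{The factorization}

\begin{prop}\label{prop:factor}
For every $n\in\Z$, we have $\eta_n=2\sin\lambda_n\;T(I+N)\psi_n$.
\end{prop}

\begin{proof}
We drop the index $n$ and set $s=\sin\lambda$, $m=s/\lambda$ and
$\phi=(I+N)\psi$. With $t=\lambda x$, formula~\eqref{eq:Z} and direct
integration give
\begin{align*}
2Z_1Z_2&=\sin2t-\frac{2\sin^2t}{t}=(I-2M)[\sin2\lambda x]\,,\\
Z_2^2-Z_1^2&=\cos2t-\frac{\sin2t}{t}+\frac{\sin^2t}{t^2}
=(I-2RGR)[\cos2\lambda x]\,.
\end{align*}
Consequently,
\begin{equation}\label{eq:eta}
\eta=(I-2M)[\sin2\lambda x]-(I-2G)[\cos2\lambda(1-x)]\,.
\end{equation}
We express the two trigonometric functions in~\eqref{eq:eta} in terms of $\phi$
and $\psi$, using the characteristic equation~\eqref{eq:char} once for each.

\medskip\noindent
\textbf{The sine.} We have $N\psi=\lambda^{-1}\sin\lambda\xi-m\xi$, hence
$\phi=\cos\lambda\xi+(\lambda^{-1}-1)\sin\lambda\xi-2mx$. By~\eqref{eq:char},
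$s(\lambda^{-1}-1)=\cos\lambda$. Since $\lambda+\lambda\xi=2\lambda x$, we
obtain
\begin{equation}\label{eq:phi}
s\phi=\sin2\lambda x-2smx\,.
\end{equation}
As $(I-2M)[x]=0$, it follows that
\begin{equation}\label{eq:sine}
(I-2M)[\sin2\lambda x]=s\,(I-2M)\phi\,.
\end{equation}

\medskip\noindent
\textbf{The cosine.} Let $\sigma=\cos2\lambda(1-x)+s\phi$. The addition
formulas and~\eqref{eq:char} give
\[
\cos2\lambda(1-x)+\sin2\lambda x
=\cos(\lambda-\lambda\xi)+\sin(\lambda+\lambda\xi)
=m\,(\cos\lambda\xi+\sin\lambda\xi)\,.
\]
By~\eqref{eq:phi}, $\sigma=m(\cos\lambda\xi+\sin\lambda\xi)-2smx$, and
therefore $\sigma'=2s\psi$. An integration by parts yields
$G[(1-x)\sigma']=-(I-2G)\sigma$. Thus
\begin{equation}\label{eq:cosine}
(I-2G)[\cos2\lambda(1-x)]=(I-2G)(\sigma-s\phi)
=-2s\,G[(1-x)\psi]-s\,(I-2G)\phi\,.
\end{equation}

\medskip\noindent
Substituting~\eqref{eq:sine} and~\eqref{eq:cosine} into~\eqref{eq:eta}, we find
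\[
\eta=2s\,\bigl((I-M)\phi-G[\phi-(1-x)\psi]\bigr)\,.
\]
Finally, $\psi=(I-N)\phi$ by Lemma~\ref{lem:iso}, so
$\phi-(1-x)\psi=x\phi+(1-x)N\phi$. In view of~\eqref{eq:NT}, this says that
$\eta=2s\,T\phi$.
\end{proof}

\section{Invertibility of the differential}

\begin{prop}\label{prop:iso}
The differential $(L_0,L_1)$ of $\mathcal S_{0,1}$ at $(0,0)$ is a bounded
isomorphism from $X$ onto $Y$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:iso}, $A=T(I+N):\cH_0\to\cH$ is a bounded isomorphism, and so
is its adjoint $A^*:\cH\to\cH_0$. Formula~\eqref{eq:L1} and
Proposition~\ref{prop:factor} give
\[
\bigl(L_1(f,-Rf)\bigr)_n=\gamma_n\,\langle A^*f,e_n\rangle\,,
\qquad f\in\cH\,,\quad n\in\Z\,.
\]
By Lemma~\ref{lem:L0}, Lemma~\ref{lem:basis} and~\eqref{eq:gamma}, $L_1$ is
therefore a bijection from $\ker L_0$ onto $\ell^2(\Z;\R)$. In particular,
$(L_0,L_1)$ is injective.

Given $(\alpha,\beta)\in Y$, use Lemma~\ref{lem:L0} to choose $u\in X$ with
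$L_0u=\alpha$, and then choose $w\in\ker L_0$ with $L_1w=\beta-L_1u$. The image
of $u+w$ is $(\alpha,\beta)$. So the bounded operator $(L_0,L_1)$ is bijective,
and its inverse is bounded by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\mathcal S_{0,1}$ is real-analytic by Proposition~\ref{prop:serier},
and its differential at zero is a bounded isomorphism by
Proposition~\ref{prop:iso}. The inverse function theorem for analytic maps
between Banach spaces (see~\cite{PT}) gives the first assertion. The second
follows because, by~\eqref{eq:asympt}, the two spectra determine
$\mathcal S_{0,1}(p,q)$.
\end{proof}

\begin{rem}
The argument uses the explicit kernel of $L_0$ and the numerical bound
$\|G\|\le2/3$. As it stands, it does not apply to the pair $\kappa=1$,
$\kappa=2$, which is left open in~\cite{GGHN}.
\end{rem}

\end{document}
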